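# The spin-1 Ising model on the Bethe lattice: staggered phase diagrams for every coordination number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1 Ising model with biquadratic coupling $K<-J$ is treated rigorously on the Bethe lattice of arbitrary coordination number $z$. The disordered region is found exactly, and all transitions out of it are continuous. The phase diagram is determined completely for $z=3$, and the ferrimagnetic phase exists if and only if $z\ge4$. For every $z\ge4$ the multicritical point changes from bicritical to tetracritical at $K/J=-3$. Near this point the two boundaries of the ferrimagnetic phase exchange their orders between $z=10$ and $z=11$, which explains a disagreement between the Bethe and mean-field diagrams.

## 1. Introduction

The Blume–Emery–Griffiths model [1] has spins $s_i=0,\pm1$ and the Hamiltonian

$$-\beta\mathcal H=J\sum_{\langle ij\rangle}s_is_j+K\sum_{\langle ij\rangle}s_i^2s_j^2-\Delta\sum_is_i^2 .\tag{1}$$

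We take $J>0$, call $T=1/zJ$ the temperature, and call a plane of fixed $K/J$ a cross-section. For $K/J<-1$ four phases compete: disordered ($d$), ferromagnetic ($f$), antiquadrupolar ($a$) and ferrimagnetic ($i$).

Hoston and Berker [2] obtained the mean-field diagrams. In the Bethe approximation, the instabilities of the disordered solution and their bicritical intersection were studied in [3,4]. Akheyan and Ananikian [5] constructed the set of Bethe lattice diagrams for $z=4$. At $K/J=-3$ they found a first order $f$–$i$ transition and a continuous $i$–$a$ transition, while mean-field theory gives the opposite orders. They noted that other values of $z$ give different diagrams and left this dependence open.

The disagreement involves the three-state Potts antiferromagnet, which lies in the cross-section $K/J=-3$ (see [6] for its Bethe lattice treatment). On the cubic lattice, a modified cluster variation method gave different kinds of Potts order at high and low temperature [7]. Pelizzola [8] remarked that the Bethe approximation behaves similarly there, but that the full cube approximation does not.

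Rigorous results cover special cases. The Potts uniqueness threshold on trees is known [9]. The two-periodic equations of the "wand" hard-core model, a zero-temperature limit of (1), have been analysed on invariant subsets that exclude ferrimagnetic solutions [10]. On the square and honeycomb lattices, uniqueness was recently proved for $K\le-J$, $\Delta\ge0$ [11].

Here we prove the following for $K/J<-1$.

1. For every $z$, the disordered solution is the only solution wherever it is linearly stable. The equilibrium phase is identified outside one explicit strip, which is empty for $z=3$.
2. For $z\ge4$, the two critical lines meet at one point of each cross-section. It is bicritical for $K/J>-3$ and tetracritical for $K/J<-3$.
3. Near the Potts critical point, the orders found in [5] hold for $4\le z\le10$, and the mean-field orders hold for $z\ge11$.
4. The $f$–$i$ coexistence on the Potts line extends to zero temperature only for $z=4$. The $i$ phase nevertheless occurs in every cross-section for every $z\ge4$.

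Section 2 gives the recursion and the free energy. Section 3 classifies the solutions and expands the free energy. Section 4 derives the phase diagrams, and Section 5 concludes.

## 2. Formulation of the model

Throughout, $K<-J$ and $z\ge3$. Put

$$k=z-1,\quad \varepsilon=1/k,\quad p=1+\varepsilon,\quad \gamma=e^K\cosh J,\quad \eta=e^K\sinh J,\quad \alpha=\gamma+\eta .$$

Then $0<\eta<\gamma$ and $\alpha<1$. Let $W_{ss'}=\exp(Jss'+Ks^2s'^2)$.

A *solution* is a fixed point or 2-cycle of the branch recursion. It consists of positive vectors $R^A,R^B$, one for each sublattice, with

$$R^A_s\propto e^{-\Delta s^2}(WR^B)_s^k\qquad\text{and the same with }A\leftrightarrow B.\tag{2}$$

Normalize $R_0=1$, and write $R_++R_-=n$ and $R_+/R_-=e^{2kh}$. Then (2) becomes

$$\tanh h_A=\rho_1(n_B)\tanh kh_B,\qquad n_A=2e^{-\Delta+G(h_A)}\Big(\frac{1+\gamma n_B}{1+n_B}\Big)^k,\tag{3}$$

together with $A\leftrightarrow B$. Here and below

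$$\rho_1(n)=\frac{\eta n}{1+\gamma n},\qquad \rho_2(n)=\frac{(1-\gamma)n}{(1+n)(1+\gamma n)},\qquad G(h)=\ln\frac{\cosh kh}{\cosh^kh}.$$

The function $G$ is even, vanishes at $0$ and increases for $h>0$.

Neighbouring spins have joint law proportional to $R^A_sW_{ss'}R^B_{s'}$, and $\langle\cdot\rangle$ denotes its average. The magnetization vanishes exactly when $h_A=h_B=0$. The densities $q_{A,B}=\langle s^2\rangle_{A,B}$ agree exactly when $n_A=n_B$. A solution has type $f$ if it is only magnetized, $a$ if it only has unequal densities, $i$ if it has both properties, and $d$ if it has neither.

We write the free energy in the matrix-norm form of Galanis, Štefankovič and Vigoda [12]:

$$\Phi=z\ln\sum_{s,s'}R^A_sW_{ss'}R^B_{s'}-k\ln Z_A-k\ln Z_B,\qquad Z=\sum_se^{\Delta s^2/k}R_s^{\,p}.\tag{4}$$

It is unchanged by rescaling either vector. An *equilibrium state* is a global maximizer of $\Phi$ over nonnegative vectors.

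By Hölder's inequality, the maximum over $R^A$ at fixed $R^B$ is attained exactly at (2). Hence equilibrium states are solutions. On a solution,

$$\Phi=\sum_{A,B}\Big[\frac z2\ln(1+n)+\Big(1-\frac z2\Big)\ln Z\Big],$$

which is the Bethe value of $-2\beta f$. Our definition is therefore the usual rule of lowest free energy. By compactness, a limit of equilibrium states is an equilibrium state for the limiting parameters.

Take a solution, and let $u(s)$ and $v(s')$ have mean zero. Replacing $R^A,R^B$ by $R^A(1+u),R^B(1+v)$ changes $\Phi/z$ by exactly

$$\ln(1+\langle uv\rangle)-N(u)-N(v),\qquad N(u)=p^{-1}\ln\langle(1+u)^p\rangle .\tag{5}$$

The quadratic part is $\langle uv\rangle-\frac\varepsilon2\langle u^2+v^2\rangle$. If some $u,v$ have correlation coefficient larger than $\varepsilon$ in absolute value, the solution is not an equilibrium state, and we call it *unstable*.

Finally, the substitution $R_s\to e^{-\Delta s^2/z}R_s$ removes $\Delta$ from $Z$. Up to a factor, it replaces $W$ by

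$$\hat W=\begin{pmatrix}\zeta^2&\zeta&\zeta^2e^{-2J}\\ \zeta&\alpha&\zeta\\ \zeta^2e^{-2J}&\zeta&\zeta^2\end{pmatrix},\qquad \zeta=e^{J+K-\Delta/z},\tag{6}$$

in the order $+,0,-$. On the *Potts line* $K=-3J$, $\Delta=-2zJ$ we have $\zeta=1$ and $\alpha=e^{-2J}$. Reversing the spins on $B$ then gives the three-colour Potts antiferromagnet.

Two kinds of ordered Potts state will occur.

- In a *broken sublattice symmetry* (BSS) state, two colours are equivalent on both sublattices. Its symmetry orbit has two states of type $a$ and four of type $i$.
- In a *permutationally symmetric sublattices* (PSS) state, the sublattices differ by a transposition of two colours. Its orbit has two states of type $f$ and four of type $i$.

## 3. Investigation of critical properties

### 3.1 Classification of solutions

There is exactly one $d$ solution. It is given by $\Delta=D(n)$, where

$$D(n)=\ln\frac{2(1+\gamma n)^k}{n(1+n)^k}$$

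decreases from $+\infty$ to $-\infty$. In this solution, $s$ and $s'$ have correlation coefficient $\rho_1$, while $s^2$ and $s'^2$ have correlation coefficient $-\rho_2$. This gives two instabilities.

- We have $\rho_1>\varepsilon$ exactly when $\Delta<\Delta_f=D(n_f)$, where $n_f=1/(k\eta-\gamma)$. If $k\tanh J\le1$, set $\Delta_f=-\infty$.
- We have $\rho_2>\varepsilon$ exactly when $\Delta\in I=(\Delta_1,\Delta_2)$. Here $\Delta_1=D(n_+)$, $\Delta_2=D(n_-)$, and $n_-<n_+$ solve $(1+n)(1+\gamma n)=k(1-\gamma)n$. The interval $I$ is empty unless $\gamma<(1-2/z)^2$.

We need a classical fact about the Ising antiferromagnet on a tree.

**Lemma.** For $c>0$ and $0\le\gamma<1$, the map $M(n)=c\,[(1+\gamma n)/(1+n)]^k$ has a 2-cycle if and only if $|M'|>1$ at its fixed point. The 2-cycle is then unique.

*Proof.* As a power of a Möbius map, $M$ has negative Schwarzian derivative. Hence the positive function $(M\circ M)'$ has no local minimum [13]. It equals $1$ at no more than two points and exceeds $1$ between them. By the mean value theorem, a 2-cycle gives one such point on each side of the fixed point, and two 2-cycles would give four. Conversely, $M\circ M$ is increasing and bounded, so a repelling fixed point has another fixed point above it. ∎

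**Theorem 1.**

1. An $a$ solution exists if and only if $\Delta\in I$. It is unique up to $A\leftrightarrow B$.
2. An $f$ solution exists if and only if $\Delta<\Delta_f$. It is unique up to spin reversal.
3. An $i$ solution can exist only if $I\neq\emptyset$ and $\Delta_1<\Delta<\Delta_f$.

*Proof.* Part 1 is the Lemma, since $|M'|=k\rho_2$ at the fixed point.

Multiplying the two density equations in (3) gives

$$2\Delta=D(n_A)+D(n_B)+G(h_A)+G(h_B).\tag{7}$$

Regard $D$ as a function of $\tau=\rho_1(n)\in(0,\tanh J)$. Then

$$-\frac{dD}{d\ln\tau}=\frac{\eta}{\eta-\gamma\tau}+\frac{k(1-\gamma)\tau}{\eta+(1-\gamma)\tau}>\frac1{1-\tau}+\frac{k\tau}{1+\tau},\tag{8}$$

because $\gamma>\eta$ and $1-\gamma>\eta$. The middle expression increases with $\tau$, so $D$ is concave in $\ln\tau$.

An $f$ solution with $h>0$ has $\tau=\hat\tau(h)=\tanh h/\tanh kh$, which increases from $\varepsilon$ to $1$. Its crystal field is $\hat\Delta(h)=D|_{\hat\tau(h)}+G(h)$. We have the identity

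$$\ln\frac{\hat\tau}{1-\hat\tau}+k\ln(1+\hat\tau)-G=\ln\frac{\sinh h}{\sinh(k-1)h}+k\ln\frac{\sinh(k+1)h}{\sinh kh}.$$

Together with (8), it gives

$$-\hat\Delta'(h)>k[\phi(k+1)-\phi(k)]-[\phi(k-1)-\phi(1)],\qquad \phi(j)=j\coth jh .$$

The right side is positive, since $\phi$ is increasing and convex. Thus $\hat\Delta$ decreases strictly from $\Delta_f$ to $-\infty$ as $\hat\tau$ goes from $\varepsilon$ to $\tanh J$. This proves part 2.

In any magnetized solution $h_A$ and $h_B$ have the same sign, so we may assume $h_B\ge h_A>0$. By (3),

$$\tau_A=\frac{\tanh h_B}{\tanh kh_A}\ \ge\ \hat\tau(h_B)\ \ge\ \hat\tau(h_A)\ \ge\ \frac{\tanh h_A}{\tanh kh_B}=\tau_B .$$

The outer pair and the inner pair have the same product. Concavity of $D$ in $\ln\tau$ and (7) therefore give

$$2\Delta\le\hat\Delta(h_A)+\hat\Delta(h_B)<2\Delta_f .$$

For an $i$ solution the chain also gives $h_B>h_A$ and $n_A>n_B$. Apply the Lemma with $c=2e^{-\Delta+G(h_A)}$. Then $n_A=M(n_B)$ and $n_B>M(n_A)$. So $n_B$ lies below the fixed point of $M$, and $M(M(n_B))<n_B$. The iterates of $n_B$ under $M\circ M$ decrease to a point of a 2-cycle. Hence $\Delta-G(h_A)\in I$, and $\Delta>\Delta_1$. ∎

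### 3.2 The multicritical point

For the $d$ solution, $\rho_2/\rho_1=(1-\gamma)/[\eta(1+n)]$ has positive derivative in $\Delta$. It equals $1$ at $n_0=(1-\alpha)/\eta$. There the crystal field, the common value $\rho=\rho_1=\rho_2$ and the density satisfy

$$\Delta_0=z(J+K)+\ln\frac{1-e^{-2J}}{1-\alpha},\qquad \frac1\rho=\coth J+\frac1{1-\alpha},\qquad \frac q{1-q}=\frac{2(1-\alpha)}{1-e^{-2J}}.\tag{9}$$

In particular, $q-2/3$ has the sign of $-K-3J$.

At fixed $K/J$, the function $1/\rho$ has negative derivative in $J$ and falls from $\infty$ to $2$. So $\rho=\varepsilon$ has no root for $z=3$, and exactly one root $T^*$ for $z\ge4$. We call $(T^*,\Delta_0)$ the *multicritical point*. Near it, $t_1=\rho_1-\varepsilon$ and $t_2=\rho_2-\varepsilon$ are analytic coordinates on the cross-section.

For $T<T^*$ we have $n_f<n_0$, so $\rho_2(n_f)>\varepsilon$ and $\Delta_1<\Delta_f<\Delta_2$.

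### 3.3 Expansion of the free energy

By Theorem 1, the $d$ solution is the only solution at the multicritical point. All equilibrium states for nearby parameters are therefore close to it, and a local expansion determines the global maximizers.

Expand about the $d$ solution. Put

$$w(s)=\mu\,\frac{s}{\sqrt q}+\nu\,\frac{s^2-q}{\sqrt{q(1-q)}},$$

and define $\tilde w$ in the same way from $\tilde\mu,\tilde\nu$. With $u(s)=\tilde w(s)+w(s)$ and $v(s)=\tilde w(-s)-w(-s)$, expression (5) becomes

$$\ln[1+\rho_1(\mu^2-\tilde\mu^2)+\rho_2(\nu^2-\tilde\nu^2)]-N(\tilde w+w)-N(\tilde w-w).\tag{10}$$

Near the origin its Hessian in $\tilde w$ is negative definite. The maximum $F$ over $\tilde w$ is thus analytic in $w$ and the parameters. Spin reversal and sublattice exchange make $F$ even in $\mu$ and in $\nu$, hence analytic in $X=\mu^2$ and $Y=\nu^2$. A maximizer is magnetized exactly when $X>0$, and staggered exactly when $Y>0$. Put $r=X+Y$.

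To fourth order,

$$N(u)=\tfrac\varepsilon2\langle u^2\rangle-\tfrac{\varepsilon(1-\varepsilon)}6\langle u^3\rangle+\tfrac{\varepsilon(1-\varepsilon)(2-\varepsilon)}{24}\langle u^4\rangle-\tfrac{\varepsilon^2(1+\varepsilon)}8\langle u^2\rangle^2+\dots$$

At $t_1=t_2=0$, the leading terms of (10) containing $\tilde w$ are $-2\varepsilon\langle\tilde w^2\rangle+\varepsilon(1-\varepsilon)\langle w^2\tilde w\rangle$. Therefore

$$\tilde w=\omega(w^2-r)+O(r^2),\qquad \omega=(1-\varepsilon)/4 .\tag{11}$$

Substitution gives the quartic term $-\varepsilon(1-\varepsilon^2)(\langle w^4\rangle+3r^2)/24$. With $b=3\varepsilon(1-\varepsilon^2)/16$ we obtain

$$F=t_1X+t_2Y-\frac{2b}{9q}\Big[(1+3q)X^2+6XY+\frac{Y^2}{1-q}\Big]+O\big(r^2(|t_1|+|t_2|)+r^3\big).\tag{12}$$

On the Potts line $q=2/3$, and the quartic term displayed in (12) is the isotropic $-br^2$. There $F$ is invariant under colour permutations and $w\to-w$, so it depends only on $r$ and $\langle w^3\rangle^2$. The first anisotropic term is $C\langle w^3\rangle^2$. As in mean-field theory [14], its sign selects BSS or PSS order. We compute $C$ at the critical point.

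For three equally likely values, the moments $m_j$ of a function $u$ with mean zero satisfy

$$m_4=\tfrac32m_2^2,\qquad m_5=\tfrac52m_2m_3,\qquad m_6=\tfrac94m_2^3+m_3^2 .$$

Hence, through sixth order,

$$N=\tfrac\varepsilon2m_2+g_3m_3+g_{22}m_2^2+g_{23}m_2m_3+g_{33}m_3^2+g_{222}m_2^3,$$

where

$$g_3=-\frac{\varepsilon(1-\varepsilon)}6,\qquad g_{22}=\frac{\varepsilon(2-5\varepsilon-\varepsilon^2)}{16},$$

$$g_{23}=-\frac{\varepsilon(1-\varepsilon)(2-3\varepsilon-\varepsilon^2)}{16},\qquad g_{33}=\frac{\varepsilon(1-\varepsilon)(8-12\varepsilon+3\varepsilon^2+3\varepsilon^3)}{240}.$$

The error in (11) changes $F$ only at eighth order. For $u=\omega(w^2-r)\pm w$,

$$m_2=r\pm2\omega\langle w^3\rangle+\tfrac12\omega^2r^2,$$

$$m_3=\pm\langle w^3\rangle+\tfrac32\omega r^2\pm\tfrac32\omega^2r\langle w^3\rangle+\omega^3\big(\langle w^3\rangle^2-\tfrac14r^3\big).$$

The logarithm in (10) then depends on $r$ alone. Collecting the terms in $\langle w^3\rangle^2$ gives

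$$C=-2(g_3\omega^3+4g_{22}\omega^2+2g_{23}\omega+g_{33})=\frac{\varepsilon(1-\varepsilon^2)(1-10\varepsilon+\varepsilon^2)}{960},$$

that is,

$$C=\frac{z(z-2)(z^2-12z+12)}{960\,(z-1)^5}.\tag{13}$$

Thus $C<0$ for $4\le z\le10$, and $C>0$ for $z\ge11$.

## 4. Phase diagrams

### 4.1 The disordered region and the case $z=3$

**Theorem 2.** For every $z\ge3$ the equilibrium phase is

- $d$, if and only if $\Delta\ge\Delta_f$ and $\Delta\notin I$;
- $a$, if $\Delta\ge\Delta_f$ and $\Delta\in I$;
- $f$, if $\Delta<\Delta_f$ and either $I=\emptyset$ or $\Delta\le\Delta_1$.

All transitions out of $d$ are continuous.

For $z=3$ these cases are exhaustive. As $\Delta$ increases, the phases are $f,d,a,d$. The $f$ phase is present exactly when $\tanh J>1/2$, and the $a$ phase exactly when $e^K\cosh J<1/9$. They never touch, and there is no $i$ solution.

*Proof.* In the first case $d$ is the only solution, by Theorem 1. Everywhere else it is unstable. In the second and third cases there is just one other solution up to symmetry. The first case describes a closed set on which the maximizer is unique, which gives continuity.

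Let $z=3$, with $\Delta_f$ finite and $I\ne\emptyset$. Since $\rho<\varepsilon$, we have $n_f>n_0$ and $\rho_2(n_f)<\varepsilon$. Thus $n_f\notin[n_-,n_+]$. Also $n_f=1/(2\eta-\gamma)>1/\gamma>n_-$, because $n_-n_+=1/\gamma>1$. Hence $n_f>n_+$ and $\Delta_f<\Delta_1$. ∎

### 4.2 Bicritical and tetracritical points

**Theorem 3.** Let $z\ge4$, and let $q$ be the density at the multicritical point.

1. For $-3<K/J<-1$ the point is bicritical. There is no $i$ phase near it. One first order $f$–$a$ line leaves it, with slope $t_2/t_1=[(1+3q)(1-q)]^{-1/2}$.
2. For $K/J<-3$ the point is tetracritical. The $i$ phase fills a wedge between continuous $f$–$i$ and $i$–$a$ lines, with slopes $3/(1+3q)$ and $1/[3(1-q)]$ respectively.

*Proof.* We use the standard criterion for two coupled order parameters [15]. The quadratic form in the bracket of (12) has determinant $4(3q-2)/(1-q)$. By (9), this has the sign of $-K-3J$.

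If it is negative, $F$ has no local maximum with $X,Y>0$. For $t_1,t_2>0$ the maxima on the two axes are, to leading order, proportional to $t_1^2/(1+3q)$ and $t_2^2(1-q)$. Their square roots are analytic, so they agree along a single curve of the stated slope.

If it is positive, $F$ is strictly concave in $(X,Y)$. Its maximizer on the quadrant is unique and continuous in the parameters. The $i$ region is bounded by the curve $\partial_YF=0$ evaluated at the $f$ solution and the curve $\partial_XF=0$ evaluated at the $a$ solution. Equation (12) gives their slopes. ∎

### 4.3 The neighbourhood of the Potts critical point

For given $J,K$, take $\rho$ and $q$ from (9), and put

$$t=\rho-\varepsilon,\qquad \kappa=q-\tfrac23,\qquad \xi=\frac{2b^2\kappa}{|C|\,t}.$$

Then $t>0$ means $T<T^*$, and $\xi=0$ means $K/J=-3$.

**Theorem 4.** Let $z\ge4$, and let $\xi$ lie in a fixed compact subset of $\mathbb R\setminus\{-1,3\}$. For all sufficiently small $t>0$, the equilibrium phases met as $\Delta$ runs from $-\infty$ to $+\infty$ are as follows.

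| Range | Phases | First order transition |
|---|---|---|
| $\xi<-1$ | $f,a,d$ | $f$–$a$ |
| $-1<\xi<3$, $z\le10$ | $f,i,a,d$ | $f$–$i$ |
| $-1<\xi<3$, $z\ge11$ | $f,i,a,d$ | $i$–$a$ |
| $\xi>3$ | $f,i,a,d$ | none |

All other transitions are continuous. For $K/J=-3$ the first order transition lies exactly on the Potts line. The equilibrium states there are PSS for $z\le10$ and BSS for $z\ge11$.

*Proof.* At the Potts critical point $n_f=n_0=2/\alpha$. This is the larger root $n_+$, since $\gamma n_0^2=2(1+\alpha)/\alpha>1$. So $\Delta_1-\Delta_0$ and $\Delta_f-\Delta_0$ tend to zero with $t$, and Theorem 2 covers all $\Delta$ outside a small fixed neighbourhood of $\Delta_0$.

Inside this neighbourhood the $d$ solution is unstable. Use $\sigma=\rho_2-\rho_1$ as an increasing coordinate on the $\Delta$ axis. Then $t_1=t+O(\sigma)$, the density of the $d$ solution is $2/3+\kappa+O(\sigma)$, and $\kappa=O(t)$.

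Write $Y=rc$. The types $f$, $i$, $a$ correspond to $c=0$, $0<c<1$, $c=1$. At density $2/3$ one has $\langle w^3\rangle^2=\frac12r^3c(3-4c)^2$. By (12) and the Potts symmetry, the $c$-dependent part of $F$ is

$$\sigma rc-b\kappa r^2(4c^2-2c)+\tfrac C2r^3c(3-4c)^2+O(r^2|\sigma|+r^2t^2+r^3t+r^4).\tag{14}$$

A maximizer has $r=O(t+|\sigma|)$. If $|\sigma|\ge\Lambda t^2$ with $\Lambda$ large enough, then $\partial_cF$ has the sign of $\sigma$. The phase is then $f$ for $\sigma<0$ and $a$ for $\sigma>0$.

In the remaining window put $r_0=t/2b$ and $\lambda=\sigma/r_0^2$. At fixed $c$, the maximum $V(c)$ of $F$ is attained at $r=r_0(1+O(t))$. Up to a term independent of $c$,

$$V/r_0^3=P(c)+O(t),\qquad P(c)=\lambda c-|C|\xi(4c^2-2c)+\tfrac C2c(3-4c)^2 .$$

By analyticity this also holds for derivatives in $c$ and $\lambda$. Hence $\partial_\lambda\partial_cV>0$, so the maximizers are nondecreasing in $\lambda$. Also, $V'''$ has the sign of $C$.

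Let $C<0$. After a shift $\lambda\to\lambda'$,

$$P=c\big[\lambda'-\tfrac12|C|(4c-3+\xi)^2\big],\qquad P''(0)=8|C|(3-\xi).$$

If $\xi>3$, then $V$ is strictly concave, and its maximizer moves continuously from $0$ to $1$.

If $\xi<3$, then $V$ is strictly convex near $0$, so the maximizer leaves $0$ by a jump. For $P$ the jump ends at $\min\{1,(3-\xi)/4\}$, and for $V$ it ends near this value. When $\xi<-1$ we have $P'(1)>0$ at the jump, so it ends exactly at $1$. When $-1<\xi<3$ it ends inside $(0,1)$. Since $V'''<0$, there is at most one local maximum in $(0,1]$, and the maximizer then moves continuously to $1$.

The case $C>0$ follows by the substitution $c\to1-c$. It turns $c(3-4c)^2$ into $1-c(3-4c)^2$ and changes $4c^2-2c$ only by an affine function. Thus it exchanges the roles of $f$ and $a$.

On the Potts line $c=w(0)^2/2r$. The three numbers $w(s)^2$ cannot be equal, because $\sum_s w(s)=0$ and $w\ne0$. Colour permutations therefore produce maximizers with different $c$, so the jump occurs on this line. One of the coexisting states has $c=0$ if $C<0$, and $c=1$ if $C>0$. ∎

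The values $\xi=-1$ and $\xi=3$ give the asymptotic positions of the critical end point $E$ and the tricritical point $T'$ seen for $z=4$ in [5].

### 4.4 Lower temperatures

**Theorem 5.**

1. For $z=4$ and every $T<T^*$, the equilibrium states on the Potts line are exactly the six PSS states. Thus $f$ and $i$ states coexist along the whole line, and their mean densities differ.
2. For $z\ge5$ and sufficiently small $T$, no equilibrium state on the Potts line has type $f$.
3. For every $z\ge4$, every $K/J<-1$ and all sufficiently small $T$, there is an open interval of $\Delta$ on which all equilibrium states have type $i$.

*Proof.* In the Potts colours write $R^A_j\propto x_j^k$ and $R^B_j\propto y_j^k$, with $\sum x_j=\sum y_j=1$. The recursion reads

$$y_j-\tfrac13=-\rho\,\big(x_j^k/S_x-\tfrac13\big),\qquad S_x=\sum_jx_j^k,\tag{15}$$

together with $x\leftrightarrow y$. Here $\rho=(1-\alpha)/(2+\alpha)\in(\varepsilon,\frac12]$, so the uniform solution is unstable. The entries of $x$ and $y$ are oppositely ordered. The colour frequencies on the two sublattices are proportional to $x_j^z$ and $y_j^z$.

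We include the limit $T=0$, where $\rho=\frac12$. Maximizers are positive there too, since two steps of the recursion make any nonzero nonnegative vector positive.

*Part 1.* Let $k=3$. For $\{j,l,m\}=\{1,2,3\}$ put

$$A_m=x_j^2+x_jx_l+x_l^2=1-(x_1x_2+x_1x_3+x_2x_3)-x_m,$$

and define $B_m$ from $y$ in the same way. Differences of (15) give $y_j-y_l=-\rho(x_j-x_l)A_m/S_x$. With the symmetric relation, this shows that

$$A_mB_m=Q:=S_xS_y/\rho^2\qquad\text{whenever }x_j\ne x_l.$$

We claim that a nonuniform solution with $A_mB_m=Q$ for all three $m$ is PSS.

Let $E,E_2,E_3$ be the elementary symmetric functions of the $A_m$, and let $E'=\sum B_m$. Direct expansion gives

$$E=1+\tfrac32\sum_j(x_j-\tfrac13)^2,\qquad E_2=\frac{E^2-E+1}3,\qquad S_x=\frac{E^3-3E^2+9E-5}9-3E_3 .$$

From $B_m=Q/A_m$ we get $E'=QE_2/E_3$ and

$$y_j-y_l=B_l-B_j=-Q(x_j-x_l)A_m/E_3 .$$

Comparing the two expressions for $y_j-y_l$ gives $\rho E_3=QS_x$. Therefore

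$$\rho+3Q=\tfrac13EE'\psi(E),\qquad \psi(E)=\frac{E^3-3E^2+9E-5}{E^3-E^2+E}.$$

By symmetry, $\psi(E)=\psi(E')$.

Equation (15) gives $y_j\le\frac12$. Hence $y_j^3/S_y\le\frac45$ and $\sum_j(y_j^3/S_y)^2\le\frac{17}{25}$. Using (15) again,

$$0\le E-1\le\tfrac38\big(\tfrac{17}{25}-\tfrac13\big)=0.13,$$

and the same holds for $E'$. The derivative $\psi'(1+\delta)$ has the sign of $2-8\delta-15\delta^2-8\delta^3+2\delta^4$, which is positive on $[0,0.13]$. Thus $E=E'$. All three symmetric functions of $A$ and $B$ then agree, so $y$ is a permutation of $x$. Since the order is reversed, the solution is PSS. This proves the claim, which covers every solution with three distinct entries.

It remains to exclude BSS solutions. Let $x_2=x_3$, and put $\ell=x_1/x_2>1$ and $\ell'=y_1/y_2$. The functions that are odd under $2\leftrightarrow3$ have squared correlation

$$\frac{\rho^2x_2^2y_2^2}{S_xS_y}=\frac{A_1B_1}{9Q}=\frac1{(1+\ell+\ell^2)(1+\ell'+\ell'^2)}.\tag{16}$$

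By the claim, this never equals $1/9$. By the Lemma, the BSS solution is unique up to symmetry. It stays away from the repelling uniform solution, so it depends continuously on $\rho\in(\frac13,\frac12]$. It therefore suffices to evaluate (16) at $T=0$, where

$$\ell'=\frac2{1+\ell^k},\qquad \ell=\frac2{1+\ell'^k}.\tag{17}$$

For $k=3$ the composed map sends $1.97$ to a larger value. So $1.97<\ell<2$ and $\ell'<0.2314$. The last denominator in (16) is below $7\times1.285<9$. The BSS solution is thus always unstable, and every equilibrium state is PSS. For $T>0$, Theorem 1 shows that there is one PSS orbit.

For a PSS state with $x_1>x_2>x_3$, equation (15) gives

$$x_1+x_3-2x_2=-\rho\,(x_1^k+x_3^k-2x_2^k)/S_x .$$

The last bracket is positive. Otherwise $x_1+x_3\ge2x_2$, and strict convexity gives a contradiction. By the power mean inequality, $x_1^z+x_3^z>2x_2^z$. So the middle colour has frequency below $1/3$, and the other two have mean frequency above $1/3$. The $f$ states are those in which the middle colour is $s=0$. They therefore have larger mean density than the $i$ states.

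*Part 2.* By compactness, it is enough to show that every $f$ solution at $T=0$ is unstable when $k\ge4$. In the form (6) such a solution is $R=(U,1,U')$, with $U>1>U'$ and

$$n=U+U',\qquad U=\Big(\frac{1+U}n\Big)^k,\qquad U'=\Big(\frac{1+U'}n\Big)^k .$$

The transition matrix between neighbouring spins has rows proportional to $(U,1,0)$, $(U,0,U')$ and $(0,1,U')$. Let $\lambda_1,\lambda_2$ be its nontrivial eigenvalues. Its trace and determinant give

$$(1+U)(1+U')(1+k\lambda_1)(1+k\lambda_2)=n-(k-1)-UU'\Big(\frac{2k^2}n-k-1\Big).\tag{18}$$

If (18) is negative, one eigenvalue is below $-\varepsilon$ and the solution is unstable. This is clear for $n\le k-1$, so suppose $n>k-1$. We use $U<(1+1/n)^k$ and $U'<(2/n)^k$.

For $k\ge5$ these give $n<(5/4)^5+1/32<4$, a contradiction.

For $k=4$ they give $U'<0.2$, and then $U'<0.4^4<0.026$. If $n\ge3.1$, then $U<3.06$, which is impossible. So $3<n<3.1$, $U>2.97$ and $U'>n^{-4}>0.01$. Then (18) is below $0.1-0.0297\times5<0$.

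*Part 3.* As $T\to0$ with $K/J<-1$ and $\zeta$ fixed, both $\alpha$ and $e^{-2J}$ vanish in (6). The limit is the wand model, and at $\zeta=1$ it is the zero-temperature Potts model. Having type $i$ is an open condition. By compactness, it suffices to find one $\zeta$ at which all maximizers of the limit model have type $i$.

We have $\partial\Phi/\partial\ln\zeta=z(q_A+q_B)$. As $\zeta\uparrow1$, maximizers therefore accumulate only at Potts maximizers of smallest mean density. As $\zeta\downarrow1$, they accumulate only at those of largest mean density.

For $z=4$, the maximizers of smallest density have type $i$, by part 1. Any $\zeta$ slightly below $1$ will do.

For $z\ge5$, types $d$ and $f$ are unstable at $\zeta=1$. For type $a$, the composed map (17) sends $3/2$ to a larger value, so $\ell>3/2$. The colour $s=0$ then has frequency $\ell^z/(\ell^z+2)>2/3$ on one sublattice, and mean frequency above $1/3$. Some colour permutation of this state has larger density. So the maximizers of largest density have type $i$, and any $\zeta$ slightly above $1$ will do. ∎

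## 5. Conclusion

The staggered region has at least four qualitatively different forms. They are distinguished by the cross-section $K/J=-3$.

| Coordination number | $i$ phase | Coexistence on the Potts line |
|---|---|---|
| $z=3$ | absent | none |
| $z=4$ | present | $f$–$i$ at all $T<T^*$ |
| $5\le z\le10$ | present | $f$–$i$ near $T^*$; no $f$ state at low $T$ |
| $z\ge11$ | present | $i$–$a$ near $T^*$; no $f$ state at low $T$ |

The full vertical $f$–$i$ line of [5] is thus proved for $z=4$ and occurs for no other $z$. The third row agrees with the behaviour reported for the cubic lattice in the Bethe and modified cluster approximations [7,8]. The last row agrees with mean-field theory [2]. The change between these two rows comes from the factor $z^2-12z+12$ in (13).

These results concern the two-sublattice Bethe free energy. Inside the strip $\Delta_1<\Delta<\Delta_f$, we have located phase boundaries only near the multicritical points and, for $z=4$, on the Potts line. For $z\ge5$ we expect the low-temperature Potts state to be BSS, but have proved only that it is not PSS.
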